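\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sym}{\mathit{Sym}}
\newcommand{\Qsym}{\mathit{QSym}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\title{$r$-QSym over Sym has a stable monomial basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $r\ge1$, we exhibit $n!$ monomial $r$-quasisymmetric polynomials that form a basis of Hivert's ring $\Qsym^r_n$ over the symmetric polynomials. The basis is stable in $n$ and is valid over the integers. This extends the Lauve--Mason stable basis theorem from $r=1$ to all $r$, and it extends Hivert's freeness conjecture, proved over $\bQ$ by Garsia and Wallach, to every commutative coefficient ring. We also repair a gap in the proof of the Bergeron--Reutenauer basis conjecture.
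\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Between the symmetric polynomials and Gessel's quasisymmetric polynomials \cite{Ges} lies an infinite tower of rings
\[
 \Sym_n\subseteq\dotsb\subseteq\Qsym_n^3\subseteq\Qsym_n^2\subseteq\Qsym_n^1=\Qsym_n\subseteq\Qsym_n^0=\bZ[\xx_n]
\]
in the variables $\xx_n=\{x_1,\dotsc,x_n\}$. They were discovered by Hivert \cite{Hiv}, who conjectured that each is a free module over $\Sym_n$. Garsia and Wallach proved this with rational coefficients \cite{GW2}. Here we give an explicit, stable, integral basis for every $\Qsym_n^r$ with $r\ge1$ (Theorem~\ref{thm:main}). Coefficients are integers unless we say otherwise.

\subsection{Motivating context}
The polynomial ring $\bZ[\xx_n]$ is free of rank $n!$ over $\Sym_n$, with the Artin monomials as a basis \cite{Man}. Bergeron and Reutenauer conjectured that $\Qsym_n$ is free of the same rank, and Garsia and Wallach confirmed this over $\bQ$ in \cite{GW1}. Bergeron and Reutenauer also proposed a basis, the quasi-monomials indexed by ``pure and inverting'' compositions. Their proposal is \emph{stable}: the substitution $x_n=0$ kills some of the basis elements and carries the rest bijectively to the basis in $n-1$ variables. The main theorem of Lauve and Mason \cite{LM} states that the quasisymmetric Schur polynomials of \cite{HLMvW} with these indices form a basis. They deduce the same for the quasi-monomials, over $\bZ$ as well as over $\bQ$.

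\subsection{Hivert context}
We prove the following for all $r\ge1$ and all $n$.
\begin{enumerate}[label={\small(H\arabic*)}, ref={H\arabic*}]
\item\label{H1} Over any commutative ring, $\Qsym^r_n$ is a free $\Sym_n$-module of rank $n!$.
\item\label{H2} An explicit set of Hivert's monomials $M_{\alpha,\lambda}$ is a basis.
\item\label{H3} This basis is stable in $n$.
\end{enumerate}
For $r\ge2$, the closest earlier result is \eqref{H1} over $\bQ$, which \cite{GW2} derives from a dimension bound. We know of no earlier explicit basis for these rings, and of no earlier proof of freeness in positive characteristic.

Our argument needs a stronger statement at $r=1$ than that of \cite{LM}. For every $N\ge0$ we find a stable basis of quasi-monomials for $\Qsym_n$ modulo the complete symmetric polynomials of degree greater than $N$, and these bases are nested as $N$ grows (Proposition~\ref{prop:trunc}). The coinvariant space is the case $N=0$. The compositions that occur differ from those of Bergeron and Reutenauer, so we treat their basis separately. The leading-term claim used for it in \cite{LM} fails in three variables, and we supply a different proof (Theorem~\ref{thm:BR}). Theorem~\ref{thm:main} does not depend on \cite{LM}.

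Several of our tools are borrowed. Induction on $n$ by way of the classical coinvariant space comes from Bergeron--Reutenauer and \cite{GW1}. Removing trailing zeros by shuffles is a standard device in the shuffle algebra; see \cite{Reu} for background. The straightening operators of Section~\ref{sec:BR} are those behind the descent monomials of \cite{Gar}.

Section~\ref{sec:rqsym} describes Hivert's rings in terms of shuffles. Section~\ref{sec:coinv} treats the truncations of $\Qsym_n$. Section~\ref{sec:main} defines the bases and proves the main theorem. Section~\ref{sec:cor} takes up the Bergeron--Reutenauer basis, change of coefficients, an embedding of the coinvariant spaces, and a converse.

\section{$r$-Quasisymmetric polynomials}\label{sec:rqsym}

\subsection{Words and shuffles}
Put $P_k=\bZ[\xx_k]$. We identify a word $w=w_1\dotsm w_k$ in the alphabet $\bN=\{0,1,\dotsc\}$ with the monomial $x^w=x_1^{w_1}\dotsm x_k^{w_k}\in P_k$. Its length is $\ell(w)=k$ and its degree is $|w|=\sum w_i$. A \emph{composition} is a word without zeros. We write $a^s$ for the word with $s$ letters $a$, and $w+c$ for the result of adding $c$ to each letter of $w$. Juxtaposition of words, or of their linear combinations, denotes concatenation. When a polynomial $f$ multiplies a word $w$, we write $f\cdot w$.

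The \emph{shuffle} of $f\in P_k$ and $g\in P_l$ is
\[
 f\sh g=\sum_{S}f(\xx_S)\,g(\xx_{S^c})\in P_{k+l},
\]
where $S$ runs over the $k$-subsets of $\{1,\dotsc,k+l\}$ and $\xx_S$ lists the variables indexed by $S$ in increasing order. This product is commutative and associative. Tracking the position of the letter $c$ gives
\begin{equation}\label{eq:split}
 (u\,c\,v)\sh a^s=\sum_{i=0}^s(u\sh a^{s-i})\,c\,(v\sh a^i).
\end{equation}
Since $0^i\sh0^j=\binom{i+j}{i}0^{i+j}$, expanding the right side below by \eqref{eq:split} gives
\begin{equation}\label{eq:move}
 u\,c\,(v\sh0^s)=\sum_{i=0}^s(-1)^i\bigl((u\sh0^i)\,c\,v\bigr)\sh0^{s-i}.
\end{equation}

\subsection{The monomial basis}
Let $e_d$, $h_d$, $m_\lambda$ and $s_\lambda$ denote the elementary, complete, monomial and Schur symmetric polynomials. A polynomial $f\in P_n$ is \emph{$r$-quasisymmetric} if the coefficient of a word is unchanged by swapping two adjacent letters, at least one of which is less than $r$. Equivalently, for each $i$, exchanging $x_i$ and $x_{i+1}$ fixes $f$ modulo $(x_ix_{i+1})^r$. These polynomials therefore form a ring $\Qsym_n^r$. For $r\ge1$ it has a $\bZ$-basis of \emph{monomials}
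\[
 M_{\alpha,\lambda}(\xx_n)=\alpha\sh m_\lambda(\xx_{n-\ell(\alpha)}),\qquad \ell(\alpha)+\ell(\lambda)\le n,
\]
where $\alpha$ is a composition with parts at least $r$ and $\lambda$ is a partition with parts less than $r$. For example, $M_{23,1}(\xx_3)=x_1^2x_2^3x_3+x_1^2x_2x_3^3+x_1x_2^2x_3^3$. The usual quasi-monomials are $M_\alpha=M_{\alpha,\emptyset}=\alpha\sh0^{n-\ell(\alpha)}$.

Setting $x_n=0$ kills $M_{\alpha,\lambda}(\xx_n)$ if $\ell(\alpha)+\ell(\lambda)=n$, and gives $M_{\alpha,\lambda}(\xx_{n-1})$ otherwise. Hence for $r,n\ge1$ there is an exact sequence
\begin{equation}\label{eq:exact}
 0\longrightarrow\Qsym_n^{r-1}\xrightarrow{\ e_n\ }\Qsym_n^r\xrightarrow{x_n=0}\Qsym_{n-1}^r\longrightarrow0.
\end{equation}

\section{The coinvariant space and its truncated analogues}\label{sec:coinv}

For $N\ge0$, let $\cI_N$ be the ideal of $\Sym_k$ generated by the $h_d$ with $d>N$; the number of variables will be clear from context. For a $\Sym_k$-module $X$ we abbreviate $X/\cI_NX$ to $X/\cI_N$. The \emph{coinvariant space} is $R_n^r=\Qsym_n^r/\cI_0$. The next lemma reduces our task to spanning and counting.

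\begin{lemma}\label{lem:crit}
If $n!$ homogeneous elements of $\Qsym_n^r$ span $R_n^r$ over $\bZ$, then they form a $\Sym_n$-basis of $\Qsym_n^r$.
\end{lemma}

\begin{proof}
They generate $\Qsym_n^r$ over $\Sym_n$, by induction on degree. Since $e_n^rP_n\subseteq\Qsym_n^r\subseteq P_n$, this module has rank $n!$ over the domain $\Sym_n$. So $n!$ generators satisfy no relation.
\end{proof}

\begin{lemma}\label{lem:rel}
Let $k\ge1$ and $q=N+k-1$. Then $e_kh_N\in\cI_N$, and the following hold in $P_k/\cI_N$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $h_d(\xx_S)=0$ whenever $d>N+k-|S|$. In particular, $x_i^{q+1}=0$.
\item $h_N\prod_{j\ne i}x_j=(-1)^{k-1}x_i^q$.
\item $h_N\,(x_1^q+\dotsb+x_k^q)=0$ if $k\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from $\sum_{i=0}^k(-1)^ie_ih_{N+k-i}=0$. In the quotient,
\[
 \sum_{d\ge0} h_d(\xx_S)z^d=(1+h_1z+\dotsb+h_Nz^N)\prod_{j\notin S}(1-x_jz).
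\]
This gives (a), and for $S=\{i\}$ the coefficient of $z^q$ gives (b). For (c), use Newton's identity $(N+q)h_{N+q}=\sum_{d=1}^{N+q}h_{N+q-d}\sum_ix_i^d$. The left side vanishes, as does each term on the right with $d\ne q$.
\end{proof}

\subsection{Admissible compositions}
Fix $N\ge0$. A word $u$ is \emph{bounded} if $u_i\le N+i-1$ for all $i$, and the letter $u_i$ is \emph{full} if equality holds. A \emph{block} of $u$ is a factor consisting of a full letter, then any number of letters that are neither full nor zero, then any number of zeros. A bounded word is \emph{blocked} if it factors as
\[
 u=b_1\,y_1\,b_2\,y_2\dotsm y_{p-1}\,b_p\qquad(p\ge1),
\]
where the $b_i$ are blocks and the $y_i$ are single nonzero letters. A composition $\beta$ is \emph{$N$-admissible} if $\beta-1$ is bounded and not blocked. For example, the $0$-admissible compositions with at most three parts are $\emptyset,12,112,113,121,122$. The $1$-admissible compositions with at most two parts are $\emptyset,1,11,12,13,23$.

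Let $A_k$ be the set of blocked words of length $k$. Put $A_1'=A_1=\{N\}$ and $A_1''=\emptyset$. For $k\ge2$ and $q=N+k-1$, let $A_k'$ consist of the words of $A_k$ with nonzero last letter, and let $A_k''=\{ua: u\in A_{k-1},\ 0<a\le q\}$. Inspecting the last letter gives disjoint unions
\begin{equation}\label{eq:A}
\begin{aligned}
 A_k&=\{u0:u\in A_{k-1}\}\cup A_k',\\
 A_k'&=\{ua:u\in A'_{k-1},\ 0<a<q\}\cup\{uq:u\in A''_{k-1}\}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:countadm}
There are $(N+n)!/N!$ compositions with at most $n$ parts that are $N$-admissible. Each of them is also $(N+1)$-admissible.
\end{lemma}

\begin{proof}
For $k\ge3$, \eqref{eq:A} gives $|A_k'|=(q-1)(|A'_{k-1}|+|A_{k-2}|)=(q-1)|A_{k-1}|$. The equality $|A_k'|=(q-1)|A_{k-1}|$ holds for $k=2$ as well. Thus $|A_k|=q|A_{k-1}|$, and $|A_k|=(N+k-1)!/N!$. There are $(N+k)!/N!$ bounded words of length $k$, so the count telescopes. The last claim holds because a word bounded for $N$ is bounded for $N+1$, and then its first letter is not full.
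\end{proof}

\subsection{A basis for each truncation}

\begin{lemma}\label{lem:blocked}
For $k\ge1$, the bounded words that are not blocked span $P_k$ modulo $\cI_NP_k+h_N\Qsym_k$.
\end{lemma}

\begin{proof}
Put $H_k=P_k/\cI_N$ and $q=N+k-1$. For words of equal length and degree, write $u'\prec u$ if $u'$ has the larger letter in the last position where they differ. Say that $u$ \emph{leads in} a graded subgroup $J\subseteq H_k$ if $u$ is congruent modulo $J$ to an integer combination of words $u'\prec u$.

Since $H_k/x_kH_k=H_{k-1}$, multiplication by $x_k^a$ defines a map $H_{k-1}\to H_k/x_k^{a+1}H_k$. This gives the following principle.
\begin{itemize}
\item[$(*)$] If $u$ leads in $\bar J\subseteq H_{k-1}$ and $x_k^a\bar J\subseteq J+x_k^{a+1}H_k$, then $ua$ leads in $J$.
\end{itemize}
If $u_i>N+i-1$, then $u_1\dotsm u_i$ vanishes in $H_i$ by Lemma~\ref{lem:rel}(a). So, by $(*)$, a word that is not bounded leads in the zero subgroup. Now define subgroups of $H_k$ by
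\begin{gather*}
 J_k=h_N\Qsym_k,\qquad J_k'=\operatorname{span}\{h_NM_\beta:\ell(\beta)=k-1\},\\
 J_k''=\sum_{a\ge1}x_k^a\,h_N(\xx_k)\,\Qsym_{k-1}.
\end{gather*}
It suffices to show that the words of $A_k$, $A_k'$, $A_k''$ lead in $J_k$, $J_k'$, $J_k''$, respectively. For $k=1$ this holds because $h_N=x_1^N$.

Let $k\ge2$ and use induction. Setting $x_k=0$ maps $J_k$ onto $J_{k-1}$, and $x_k^aJ_{k-1}\subseteq J_k''+x_k^{a+1}H_k$ for $a\ge1$. By $(*)$, this handles $A_k''$ and the words of $A_k$ that end in $0$. As $J_k'\subseteq J_k$, only the two kinds of words of $A_k'$ in \eqref{eq:A} remain.

First let $0<a<q$. For a composition $\gamma$ with $k-2$ parts,
\[
 M_{\gamma a}(\xx_k)=x_k^aM_\gamma(\xx_{k-1})+x^\gamma x_{k-1}^a.
\]
The last term is divisible by $x_1\dotsm x_{k-1}$, so its product with $h_N$ lies in $x_k^qH_k$ by Lemma~\ref{lem:rel}(b). Hence $x_k^aJ'_{k-1}\subseteq J_k'+x_k^{a+1}H_k$, and $(*)$ applies.

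For the words ending in $q$, we show that $x_k^qJ''_{k-1}\subseteq J_k'$. By Lemma~\ref{lem:rel}(b), we have $h_NM_{u+1}=\pm\,u\sh q$ for each word $u$ of length $k-1$, where $q$ is read as a one-letter word. Thus $f\sh q\in J_k'$ for all $f\in P_{k-1}$. Take a spanning element $f=x_{k-1}^ah_N(\xx_{k-1})M_\gamma(\xx_{k-2})$ of $J''_{k-1}$, and put $g=x_k^ah_N(\xx_k)M_\gamma(\xx_{k-1})$. For $i<k$, setting $x_i=0$ in $g$ gives $f(x_1,\dotsc,\widehat{x_i},\dotsc,x_k)$. Setting $x_k=0$ in $g$ gives $0$, because $a\ge1$. Since $x_i^{q+1}=0$ for every $i$, we obtain
\[
 f\sh q=x_k^qf+g\sum_{i=1}^kx_i^q=x_k^qf,
\]
the last step by Lemma~\ref{lem:rel}(c). Again $(*)$ applies.
\end{proof}

\begin{proposition}\label{prop:trunc}
For all $N,n\ge0$, the $M_\beta$ with $\beta$ $N$-admissible and $\ell(\beta)\le n$ form a $\bZ$-basis of $\Qsym_n/\cI_N$. For $N=0$ they form a $\Sym_n$-basis of $\Qsym_n$.
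\end{proposition}

\begin{proof}
We prove spanning by induction on $n$, the case $n=0$ being trivial. By \eqref{eq:exact} and the induction hypothesis, it is enough to treat elements $e_ng$ with $g\in P_n$. Both $e_n\cI_NP_n$ and $e_nh_N\Qsym_n$ lie in $\cI_N\Qsym_n$, the latter by Lemma~\ref{lem:rel}. By Lemma~\ref{lem:blocked}, we may therefore take $g$ to be a bounded word $u$ that is not blocked. Then $e_ng=M_{u+1}$, and $u+1$ is admissible.

Lemmas~\ref{lem:crit} and \ref{lem:countadm} now give the statement for $N=0$. The ring $\Sym_n/\cI_N$ is the cohomology ring of a Grassmannian and is free of rank $\binom{N+n}{n}$ over $\bZ$ \cite{Man}. So $\Qsym_n/\cI_N$ is free of rank $(N+n)!/N!$, which is the size of our spanning set.
\end{proof}

\section{Main Theorem}\label{sec:main}

For $N\ge1$, an \emph{$N$-tail} is a composition $c\beta$ whose first part satisfies $c\le N$ and whose remaining parts form an $N$-admissible composition $\beta$. For $j\ge0$, the \emph{$j$-standard} words are defined recursively to be
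\begin{enumerate}[label={\small(W\arabic*)}, ref={W\arabic*}]
\item\label{W1} the empty word;
\item\label{W2} if $j\ge1$, the words $v+1$, where $v$ is nonempty and $(j-1)$-standard;
\item\label{W3} the words $v\,0^s\,t$, where $v$ is $j$-standard, $s\ge1$, and $t$ is an $(\ell(v)+j+1)$-tail.
\end{enumerate}
Let $\sB^1$ consist of the pairs $(\beta,\emptyset)$ with $\beta$ $0$-admissible. For $r\ge2$, put
\[
 \sB^r=\{(\emptyset,\emptyset)\}\cup\{(w+r,\,1^j): j\ge0,\ w\text{ is $j$-standard and contains a }0\}.
\]
Let $\sB_n^r$ be the set of $(\alpha,\lambda)\in\sB^r$ with $\ell(\alpha)+\ell(\lambda)\le n$.

\begin{theorem}\label{thm:main}
For all $r\ge1$ and $n\ge0$, the set $\{M_{\alpha,\lambda}:(\alpha,\lambda)\in\sB_n^r\}$ is a basis of the $\Sym_n$-module $\Qsym_n^r$. It has $n!$ elements and is stable in $n$.
\end{theorem}

Stability is immediate, since $\sB^r$ does not depend on $n$. Figure~\ref{fig:words} lists the first few indices. For instance, the basis of $\Qsym_3^2$ is
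\[
 1,\quad M_{23},\quad M_{23,1},\quad M_{24,1},\quad M_{223},\quad M_{233}.
\]

\begin{figure}[hbt]
\centering\small
\begin{tabular}{c|c|l}
$\ell(w)+j$ & $j$ & $w$\\ \hline
2 & 0 & 01\\ \hline
3 & 1 & 01, 02\\
  & 0 & 001, 011\\ \hline
4 & 2 & 01, 02, 03\\
  & 1 & 001, 002, 011, 012, 021, 022\\
  & 0 & 0001, 0011, 0111, 0112, 0113, 0123, 0101, 0102, 0103
\end{tabular}
\caption{The $j$-standard words $w$ that contain a zero and have $\ell(w)+j\le4$.}
\label{fig:words}
\end{figure}

\subsection{Counting standard words}
Let $\delta_k$ be the number of derangements of $k$ objects, with $\delta_0=1$.

\begin{lemma}\label{lem:countstd}
There are $\delta_k\binom{k+j}{k}$ $j$-standard words of length $k$. For $k\ge1$, exactly $\delta_k\binom{k+j-1}{k-1}$ of them contain a zero.
\end{lemma}

\begin{proof}
We induct on $k+j$; the case $k=0$ is clear. A standard word never ends in $0$, so the factorization in \eqref{W3} is unique. Suppose that $\ell(v)=i\le k-2$ there, and put $N=i+j+1$. The tail $c\beta$ may have any $\ell(\beta)\le k-2-i$, and then $s$ is determined. By Lemma~\ref{lem:countadm} there are $N\,(k+j-1)!/N!$ such tails. So \eqref{W3} contributes
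\[
 \sum_{i=0}^{k-2}\delta_i\binom{i+j}{i}\frac{(k+j-1)!}{(i+j)!}
 =\binom{k+j-1}{k-1}\sum_{i=0}^{k-2}\frac{(k-1)!}{i!}\,\delta_i
\]
words. The last sum is $\delta_k$, as one sees by sorting derangements by the length $k-i$ of the cycle through $k$. Rule \eqref{W2} contributes $\delta_k\binom{k+j-1}{k}$ further words, none of which contains a zero.
\end{proof}

\subsection{Words modulo shuffles}
Let $Z_k\subseteq P_k$ be spanned by the shuffles $a^s\sh u$ with $a\ge0$ and $s\ge1$, and let $Z_k^+$ be spanned by those with $a>0$. Every monomial symmetric polynomial is a shuffle of constant words. So $Z_k=\sum_{s\ge1}\Sym_s\sh P_{k-s}$, which is a $\Sym_k$-submodule of $P_k$. Define graded abelian groups
\[
 D_k^j=P_k/(Z_k+\cI_jP_k),\qquad C_k^j=P_k/(Z_k^++\cI_jP_k).
\]
Our aim is to span $D_k^j$ by standard words. The groups $C_k^j$ will control the prefixes of these words. Let $P_k^+$ be the $\Sym_k$-submodule of $P_k$ spanned by the words that do not end in $0$.

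\begin{lemma}\label{lem:plus}
We have $P_k=P_k^++Z_k$ and $P_k^+\cap(Z_k+\cI_jP_k)\subseteq Z_k^++\cI_jP_k$.
\end{lemma}

\begin{proof}
If $v$ does not end in $0$, then $v\sh0^s$ is $v0^s$ plus words with fewer trailing zeros. These shuffles therefore form a basis of $P_k$, which proves the first claim. Let $\psi$ be the projection onto $P_k^+$ that kills the basis elements with $s\ge1$.

The group $Z_k$ is spanned by the elements $a^p\sh v\sh0^s$ with $p\ge1$ and $v$ not ending in $0$. If $a=0$, then $\psi$ kills this element. If $a>0$, then no word of $a^p\sh v$ ends in $0$, so $\psi$ kills the element when $s\ge1$ and fixes it when $s=0$. Thus $\psi(Z_k)\subseteq Z_k^+$. By the first claim, $Z_k+\cI_jP_k=Z_k+\cI_jP_k^+$. Applying $\psi$ gives the second claim.
\end{proof}

\begin{lemma}\label{lem:prefix}
Suppose that the $j$-standard words span $D_i^j$ for all $i\le p$, and let $i_0$ be any integer. Then $C_p^j$ is spanned by
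\begin{enumerate}[label={\rm(\roman*)}]
\item the words $v\,0^{p-i}$, where $v$ is $j$-standard of length $i\ge i_0$, and
\item the shuffles $v\sh0^{p-i}$, where $v$ has length $i<i_0$ and does not end in $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a word $v\,0^{p-i}$ with $v\in P_i^+$. By induction, we may work modulo words with fewer trailing zeros. If $i<i_0$, the word is then congruent to $v\sh0^{p-i}$.

Let $i\ge i_0$. By hypothesis and Lemma~\ref{lem:plus}, $v$ is a combination of $j$-standard words, of products $h_d\cdot g$ with $d>j$, and of shuffles $a^s\sh g$ with $a,s>0$. The differences
\[
 (h_d\cdot g)\,0^{p-i}-h_d\cdot(g\,0^{p-i})\quad\text{and}\quad(a^s\sh g)\,0^{p-i}-a^s\sh(g\,0^{p-i})
\]
involve only words with a positive letter among the last $p-i$. The second term of each difference vanishes in $C_p^j$. So $v\,0^{p-i}$ is congruent to a combination of words of type (i).
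\end{proof}

\begin{proposition}\label{prop:D}
The $j$-standard words of length $k$ span $D_k^j$.
\end{proposition}

\begin{proof}
We induct on $k+j$ and may assume $k\ge1$. All relations are homogeneous, so we work in one fixed degree. Let $L\subseteq D_k^j$ be the span of the $j$-standard words.

The words without zeros span $e_kP_k$. They vanish in $D_k^0$. For $j\ge1$, multiplication by $e_k$ induces a map $D_k^{j-1}\to D_k^j$, by the first claim of Lemma~\ref{lem:rel}. So these words lie in $L$ by induction and \eqref{W2}.

By Lemma~\ref{lem:plus}, it remains to show that $u\,0\,t\in L$ whenever $t$ is a nonempty composition. Let $N(t)$ be the least $N$ for which $t$ is an $N$-tail. It exists, since any $N\ge\max_i t_i$ will do. By Lemma~\ref{lem:countadm}, $t$ is an $N$-tail for all $N\ge N(t)$. We use descending induction on $|t|$ and, for fixed $|t|$, ascending induction on $N(t)$. Call a word \emph{negligible} if it has no zeros, or if it ends in a composition of degree greater than $|t|$. Negligible words are already known to lie in $L$.

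\smallskip
\emph{Reducing the prefix.} For $d>j$ and $a,s>0$, the differences
\[
 (h_d\cdot g)\,0\,t-h_d\cdot(g\,0\,t)\quad\text{and}\quad(a^s\sh g)\,0\,t-a^s\sh(g\,0\,t)
\]
involve only negligible words. Indeed, in the first some letter of $0\,t$ has been raised, and in the second some letter $a$ has been inserted after the displayed zero. Hence the class of $u\,0\,t$ modulo $L$ depends only on the class of $u$ in $C_p^j$, where $p=\ell(u)<k$. Apply Lemma~\ref{lem:prefix} with $i_0=N(t)-j-1$. Prefixes of type (i) give $j$-standard words, by \eqref{W3}. We are left with the elements
\begin{equation}\label{eq:left}
 (v\sh0^{p-i})\,0\,t,
\end{equation}
where $v$ has length $i$ and does not end in $0$, and $N:=i+j+1<N(t)$.

\smallskip
\emph{Reducing the tail.} Fix such a $v$ and put $l=k-i-1$. On the component of degree $|t|$ of $y\bZ[y]\otimes\Qsym_l$, define a linear map $\Lambda$ to $D_k^j/L$ by
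\[
 \Lambda(y^c\otimes f)=x^v\,x_{i+1}^c\,f(x_{i+2},\dotsc,x_k).
\]
Let $s=l-\ell(\beta)$. By \eqref{eq:move},
\[
 \Lambda(y^c\otimes M_\beta)=v\,c\,(\beta\sh0^s)=(-1)^s(v\sh0^s)\,c\,\beta.
\]
If $s=0$, this word is negligible. If $s\ge1$, the terms in which $c$ directly follows the last letter of $v$ are negligible, so
\begin{equation}\label{eq:Lambda}
 \Lambda(y^c\otimes M_\beta)=(-1)^s(v\sh0^{s-1})\,0\,c\,\beta.
\end{equation}
Taking $c\beta=t$ shows that \eqref{eq:left} lies in the image of $\Lambda$. We finish by showing that $\Lambda=0$.

By Lemma~\ref{lem:rel}(a), $h_N(x_{i+1},\dotsc,x_k)$ vanishes in $P_k/\cI_j$. So $\Lambda$ kills $\sum_{a=0}^Ny^{c+a}\otimes h_{N-a}f$ for $c\ge1$. Using this repeatedly, we see that the image of $\Lambda$ is spanned by the $\Lambda(y^c\otimes f)$ with $1\le c\le N$. By the same lemma, $h_d(x_{i+2},\dotsc,x_k)$ vanishes for $d>N$. So $f$ matters only modulo $\cI_N\Qsym_l$. By Proposition~\ref{prop:trunc}, the image is spanned by the $\Lambda(y^c\otimes M_\beta)$ for which $c\beta$ is an $N$-tail. Such a tail has degree $|t|$ and satisfies $N(c\beta)\le N<N(t)$. Therefore \eqref{eq:Lambda} vanishes by the induction on $N(t)$.
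\end{proof}

\subsection{Proof of main theorem}
The case $r=1$ is Proposition~\ref{prop:trunc}. Let $r\ge2$ and induct on $n$, the case $n=0$ being trivial. By Lemma~\ref{lem:countstd},
\[
 |\sB_n^r\setminus\sB_{n-1}^r|=\sum_{k=1}^n\binom{n-1}{k-1}\delta_k=n!-(n-1)!,
\]
since the sum counts the permutations of $\{1,\dotsc,n\}$ that move $n$. Thus $|\sB_n^r|=n!$, and by Lemma~\ref{lem:crit} we need only prove that our monomials span $R_n^r$.

Consider the group
\[
 K=\Qsym_n^{r-1}\big/\bigl(\Qsym_n^r+\cI_0\Qsym_n^{r-1}\bigr).
\]
We claim that $K$ is spanned by the elements
\begin{equation}\label{eq:K}
 (w+(r-1))\sh0^j,
\end{equation}
where $w$ is $j$-standard, contains a zero, and has length $n-j$.

For $0\le k\le n$ and $j=n-k$, regard $P_k\otimes\Sym_j$ as the polynomials in $\xx_n$ that are symmetric in the last $j$ variables. Define a $\Sym_n$-linear map
\[
 \Phi_k\colon P_k\otimes\Sym_j\to\Qsym_n^{r-1},\qquad w\otimes g\mapsto(w+(r-1))\sh g.
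\]
To see that the image is $(r-1)$-quasisymmetric, write $g=m_\nu$ as a shuffle of constant words, and shuffle those with letters at least $r-1$ into $w+(r-1)$ first. Every monomial basis element of $\Qsym_n^{r-1}$ lies in the image of some $\Phi_k$. Let $G_k\subseteq K$ be the sum of the images of $\Phi_0,\dotsc,\Phi_k$. Then $G_n=K$, and $G_0=0$ because $\Sym_n\subseteq\Qsym_n^r$.

Let $k\ge1$. In $(P_k\otimes\Sym_j)/\cI_0$ we have $\prod_{i=1}^n(1+x_iz)=1$, so
\[
 e_d(x_{k+1},\dotsc,x_n)=(-1)^dh_d(\xx_k)\quad\text{for all }d.
\]
It follows that $w\mapsto\Phi_k(w\otimes1)$ maps $P_k$ onto $G_k/G_{k-1}$ and kills $\cI_jP_k$. It also kills $Z_k$, because
\[
 \Phi_k\bigl((a^s\sh u)\otimes1\bigr)=\Phi_{k-s}\bigl(u\otimes((a+r-1)^s\sh0^j)\bigr).
\]
So $G_k/G_{k-1}$ is a quotient of $D_k^j$. By Proposition~\ref{prop:D}, it is spanned by the images of the $j$-standard words $w$. If $w$ has no zero, then $\Phi_k(w\otimes1)$ is a quasi-monomial with all parts at least $r$, which vanishes in $K$. This proves the claim.

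By \eqref{eq:exact} and the induction hypothesis, $R_n^r$ is spanned by the monomials indexed by $\sB_{n-1}^r$ together with the image of $e_n\Qsym_n^{r-1}$. Multiplication by $e_n$ sends both $\Qsym_n^r$ and $\cI_0\Qsym_n^{r-1}$ into $\cI_0\Qsym_n^r$, so it induces a map $K\to R_n^r$ with that image. This map sends \eqref{eq:K} to $(w+r)\sh1^j=M_{w+r,1^j}$. These are the monomials indexed by $\sB_n^r\setminus\sB_{n-1}^r$, and the proof is complete.\qed

\section{Corollaries and applications}\label{sec:cor}

\subsection{The Bergeron--Reutenauer basis}\label{sec:BR}
A composition with largest part $m$ is \emph{inverting} if, for each $1\le i<m$, some $i+1$ precedes some $i$. Write it as $\gamma\,k^{n_k}\dotsm1^{n_1}$, with all $n_i\ge1$, all parts of $\gamma$ greater than $k$, and $k\ge0$ maximal. It is \emph{pure} if $k$ is even. There are $n!$ pure and inverting compositions with at most $n$ parts \cite[\S3]{LM}.

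The \emph{shape} of a composition is its decreasing rearrangement, and we order shapes lexicographically. The quasisymmetric Schur polynomial $\cS_\beta$ equals $M_\beta$ plus an integer combination of quasi-monomials of smaller shape; see \cite{HLMvW} and \cite[Proposition 7 and Lemma 8]{LM}.

The argument of \cite{LM} uses a bijection $\phi$ and asserts that $\phi(\lambda,\beta)$ indexes the leading term of $s_\lambda\cS_\beta$ and of $s_\lambda M_\beta$. Now $\phi(111,21)=321$ and $\phi(11,211)=312$, whereas in three variables
\[
 s_{111}M_{21}=M_{321}+M_{312}+M_{132},\qquad s_{11}M_{211}=M_{321}+M_{312}+M_{222}.
\]
The terms of shape $321$ are the same with $\cS$ in place of $M$. So no ordering of compositions makes the assertion true for both products. The result stated in \cite{LM} is nevertheless correct.

\begin{theorem}\label{thm:BR}
The $M_\beta$ with $\beta$ pure and inverting and $\ell(\beta)\le n$ form a $\Sym_n$-basis of $\Qsym_n$. So do the corresponding $\cS_\beta$.
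\end{theorem}

Fix $n_1,\dotsc,n_m\ge1$, and let $V$ be the span of the rearrangements of $1^{n_1}\dotsm m^{n_m}$. For $1\le i<m$, an \emph{$i$-relation} is the sum of the distinct words obtained from one word of $V$ by permuting its letters $i$ and $i+1$ among their positions. A \emph{$0$-relation} is an element $u\sh1^{n_1}$ of $V$, where $u$ is a word.

\begin{lemma}\label{lem:BR}
The pure and inverting words span $V$ modulo these relations.
\end{lemma}

\begin{proof}
We induct on $m$. For $m=0$ the empty word is pure and inverting, and for $m=1$ the only word is a $0$-relation. Let $m\ge2$, $s=n_1$ and $b=n_2$. Let $S$ be the span of the relations and of the inverting words that do not end in $1^s$; these words are pure. Write $\equiv$ for congruence modulo $S$.

For $1\le i<m$, let $\rho_i$ send a word in which every $i$ precedes every $i+1$ to the $i$-relation containing it, and send all other words to zero. Then $1-\rho_i$ replaces words of the first kind by lexicographically larger words and fixes the others. Hence a long enough product of the operators $1-\rho_i$ maps $V$ into the span of the inverting words. We call this \emph{straightening}.

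\smallskip
\emph{Step 1: a filtration.} Starting from the empty word $E_{m+1}$, put
\[
 E_i=(E_{i+1}\sh i^{a_i})\,w_i\qquad(i=m,\dotsc,1),
\]
where $a_i\ge0$ and $w_i$ is a word with letters in $\{i,\dotsc,m\}$. Call $E_i$ \emph{nested} of \emph{weight} $a_i+\dotsb+a_m$. Let $V_t$ be the span of the nested elements $E_1\in V$ of weight at least $t$. We claim that $\rho_iV_t\subseteq V_t$.

Keep only the terms of $E_1$ in which every $i$ precedes every $i+1$. Either nothing is left, or the effect is to replace $E_i$ by
\[
 \bigl(E'\sh i^{a_i}(i+1)^{a_{i+1}}\bigr)\,w'.
\]
If $a_{i+1}>0$, then $E'=E_{i+2}$ and $w'=w_{i+1}w_i$. If $a_{i+1}=0$, write $w_{i+1}=\sigma\tau$, where $\sigma$ is the longest prefix avoiding $i+1$; then $E'=E_{i+2}\,\sigma$ and $w'=\tau w_i$. Now permute the letters $i$ and $i+1$ in all ways. We get a sum of elements in which $E_i$ has become
\begin{equation}\label{eq:nested}
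 \bigl(E'\sh(i+1)^{a'}\sh i^{a}\bigr)\,w'',\qquad a+a'=a_i+a_{i+1},
\end{equation}
and in which some letters $i$, $i+1$ of $w_{i-1},\dotsc,w_1$ have been changed. Each is nested of the original weight, which proves the claim.

\smallskip
\emph{Step 2: the elements $(v\sh2^b)\,1^s$ span $V/S$.} Here $v$ runs over the rearrangements of $3^{n_3}\dotsm m^{n_m}$. Let $U$ be the span of these elements, and let $\pi$ be the projection onto the words ending in $1^s$. For $X\in V_t$, straightening and Step 1 provide $Y_i\in V_t$ such that $X-\sum_i\rho_iY_i$ involves only inverting words. For $i\ge2$, the map $\pi$ fixes or kills each $i$-relation. Therefore
\[
 X\equiv\pi X-\pi\rho_1Y_1.
\]
In particular, $V=S+\pi V$.

Take $X=F\sh1^s\in V$, where $F=E_2$ is nested of weight $t$. Then $X\equiv0$ and $X\in V_{t+s}$, so $F\,1^s\equiv\pi\rho_1Y_1$ with $Y_1\in V_{t+s}$. The element $\rho_1Y_1$ is a combination of elements \eqref{eq:nested} with $i=1$. If $a=0$, then $\pi$ sends such an element to zero or to $F'\,1^s$, with $F'$ nested of weight greater than $t$. If $a>0$, then $\pi$ kills it unless $w''=1^{s-a}$, and in that case it gives $(E'\sh2^b)\,1^s\in U$. Weights are bounded, so descending induction on $t$ shows that $F\,1^s\in S+U$. Every word is nested of weight $0$. Hence $V=S+U$.

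\smallskip
\emph{Step 3: $(v\sh2^b)\,1^s\equiv v\,2^b\,1^s$.} Call a word \emph{safe} if it does not end in $1^s$, and its last $1$ has a $2$ somewhere to its left and only $2$s to its right. The operator $\rho_1$ kills safe words. For $i\ge3$, the operator $\rho_i$ moves no $1$ or $2$. The operator $\rho_2$ moves no $1$, and it kills a safe word unless that word ends in $1$. So straightening a safe word produces only safe words. Thus safe words lie in $S$.

We may assume that $v$ is nonempty, say $v=v'c$. For $0\le i\le b$ and $0\le j\le s$, put
\[
 [i,j]=(v'\sh2^{b-i}\sh1^{s-j})\,c\,(2^i\sh1^j),\qquad z_i=(v'\sh2^{b-i})\,c\,2^i\,1^s.
\]
Let $i<b$. Discarding safe words gives $[i,j]\equiv0$ for $0<j<s$, and $[i,s]\equiv z_i$. By \eqref{eq:split}, $\sum_j[i,j]$ is a sum of $0$-relations, so $z_i\equiv-[i,0]$. Also $\sum_j[i-j,j]$ is a sum of $1$-relations, so $[i,0]\equiv-z_{i-s}$, where $z_{i-s}=0$ if $i<s$. By induction, $z_i\equiv0$ for all $i<b$. Using \eqref{eq:split} again,
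\[
 (v\sh2^b)\,1^s=z_0+\dotsb+z_b\equiv z_b=v\,2^b\,1^s.
\]

\smallskip
\emph{Step 4.} The map $v\mapsto(v\sh2^b)\,1^s$ to $V/S$ is onto by Step 2. It kills the $i$-relations with $i\ge3$. It also kills $u\sh3^{n_3}$, whose image is a sum of $2$-relations. By the induction hypothesis, applied after subtracting $2$ from each letter, we may restrict to those $v$ for which $v-2$ is pure and inverting. For these, $v\,2^b\,1^s$ is pure and inverting, and Step 3 finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BR}]
Let $\alpha$ be a nonempty composition with at most $n$ parts and largest part $m$, and let $0\le i<m$. Suppose that $k$ parts of $\alpha$ exceed $i$. Lower each of them by $1$ and delete any zeros to obtain $\alpha'$. The terms of largest shape in $e_kM_{\alpha'}$ come from raising $k$ largest exponents, and they have the shape of $\alpha$.

If $i\ge1$ is not a part of $\alpha$, then $M_\alpha$ is the only such term. If all of $1,\dotsc,m$ occur in $\alpha$, then the indices of these terms form the $i$-relation containing $\alpha$. By Lemma~\ref{lem:BR}, $M_\alpha$ is therefore congruent modulo $\cI_0\Qsym_n$ to a combination of pure and inverting $M_\beta$ of the same shape and quasi-monomials of smaller shape. This remains true with $\cS_\beta$ in place of $M_\beta$. By induction on the shape, both families span $R_n^1$, and Lemma~\ref{lem:crit} applies.
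\end{proof}

\subsection{Arbitrary coefficients}
Over a commutative ring $\Bbbk$, the symmetric and the $r$-quasisymmetric polynomials still have the bases $m_\lambda$ and $M_{\alpha,\lambda}$. Both rings are thus obtained from their integral forms by tensoring with $\Bbbk$. Theorem~\ref{thm:main} gives \eqref{H1}--\eqref{H3} in the following form.

\begin{corollary}
For every commutative ring $\Bbbk$, the monomials indexed by $\sB_n^r$ form a basis of $\Qsym_n^r(\Bbbk)$ over $\Sym_n(\Bbbk)$. In particular, $\Qsym_n^r(\Bbbk)$ is Cohen--Macaulay for every field $\Bbbk$.
\end{corollary}

\subsection{A tower of coinvariant spaces}
Garsia and Wallach related $R_n^1$ to the classical coinvariant space over $\bQ$ \cite{GW1}. Our proof gives an integral statement for the whole tower.

\begin{corollary}
For $r,n\ge1$, the inclusion $\Qsym_n^r\subseteq\Qsym_n^{r-1}$ induces an injective ring homomorphism $R_{n-1}^r\to R_n^{r-1}$ whose cokernel is free over $\bZ$. Consequently, $R_n^r$ embeds as a subring of $R^0_{n+r}$, the integral cohomology ring of the variety of complete flags in $\mathbb{C}^{n+r}$.
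\end{corollary}

\begin{proof}
The map $\Qsym_n^r\to R_n^{r-1}$ kills $e_n\Qsym_n^{r-1}$ and $\cI_0\Qsym_n^r$, so by \eqref{eq:exact} it factors through $R_{n-1}^r$. Its cokernel is spanned by $n!-(n-1)!$ elements, by \eqref{eq:K} if $r\ge2$ and by Lemma~\ref{lem:blocked} if $r=1$. Lifts of these elements, together with the images of a basis of $R_{n-1}^r$, are $n!$ generators of the free abelian group $R_n^{r-1}$ of rank $n!$. So they form a basis.
\end{proof}

\subsection{A converse}
Hivert's rings are the only spaces of their kind for which freeness can hold in all numbers of variables. Given any set $\Gamma$ of two-element subsets of $\bN$, let $Q_n(\Gamma)\subseteq P_n$ consist of the polynomials whose coefficients are unchanged by swapping adjacent letters $a,b$ with $\{a,b\}\in\Gamma$.

\begin{corollary}
The space $Q_n(\Gamma)$ is a free $\Sym_n$-submodule of $P_n$ for all $n$ if and only if either $Q_n(\Gamma)=\Sym_n$ for all $n$, or there is an $r\ge0$ with $Q_n(\Gamma)=\Qsym_n^r$ for all $n$.
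\end{corollary}

\begin{proof}
The listed rings are free, by Theorem~\ref{thm:main} when $r\ge1$. Conversely, suppose that $Q_2(\Gamma)$ is a free submodule of $P_2=\Sym_2\oplus x_1\Sym_2$. Then $Q_2(\Gamma)=\Sym_2\oplus x_1J$ for a graded projective ideal $J$. The ideal $J$ is the image of $Q_2(\Gamma)$ under the divided difference operator, so it is spanned by the Schur polynomials $s_{(a-1,b)}$ with $a>b$ and $\{a,b\}\notin\Gamma$.

If $J=0$, then $\Gamma$ contains every pair. Otherwise $J\otimes\bQ$ is principal, generated by some $s_{(c,r)}$. Its component in the next degree is spanned by $e_1s_{(c,r)}$, which must then be a single Schur polynomial. By the Pieri rule, $c=r$. So $J=e_2^r\Sym_2$, and $\Gamma$ consists of the pairs with a member less than $r$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Gar} A.~M. Garsia, \emph{Combinatorial methods in the theory of Cohen--Macaulay rings}, Adv. Math. \textbf{38} (1980), 229--266.

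\bibitem{GW1} A.~M. Garsia and N.~Wallach, \emph{Qsym over Sym is free}, J. Combin. Theory Ser. A \textbf{104} (2003), 217--263.

\bibitem{GW2} A.~M. Garsia and N.~Wallach, \emph{$r$-Qsym is free over Sym}, J. Combin. Theory Ser. A \textbf{114} (2007), 704--732.

\bibitem{Ges} I.~M. Gessel, \emph{Multipartite $P$-partitions and inner products of skew Schur functions}, Contemp. Math. \textbf{34} (1984), 289--317.

\bibitem{HLMvW} J.~Haglund, K.~Luoto, S.~Mason and S.~van Willigenburg, \emph{Quasisymmetric Schur functions}, J. Combin. Theory Ser. A \textbf{118} (2011), 463--490.

\bibitem{Hiv} F.~Hivert, \emph{Local action of the symmetric group and generalizations of quasi-symmetric functions}, extended abstract, Formal Power Series and Algebraic Combinatorics.

\bibitem{LM} A.~Lauve and S.~K. Mason, \emph{QSym over Sym has a stable basis}, arXiv:1003.2124 (2010). Our numbering and comments refer to this version.

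\bibitem{Man} L.~Manivel, \emph{Symmetric Functions, Schubert Polynomials and Degeneracy Loci}, SMF/AMS Texts and Monographs 6, Amer. Math. Soc., 2001.

\bibitem{Reu} C.~Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.

\end{thebibliography}

\end{document}
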